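# The Kunen inconsistency after three steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** If an elementary embedding $j$ respects stationary sets and its target contains $j\restriction\kappa_2$, then $\kappa_3$ is greater than $\kappa_2^+$. More generally, the number of cardinals between consecutive terms of the critical sequence grows at least as fast as the Fibonacci numbers. It follows that no proper forcing adds a 2-huge embedding with consecutive targets unless it collapses the next cardinal, and that no small proper forcing adds a Wholeness embedding at $\aleph_\omega$.

The Wholeness Axioms avoid Kunen's inconsistency [Kun71] by letting the critical sequence $\kappa_0=\operatorname{cp}(j)$, $\kappa_{n+1}=j(\kappa_n)$ run out of the universe. Kunen's argument takes place at the supremum $\lambda$ of that sequence, so it has nothing to say when $\lambda$ is not there. Hamkins [Ham01] showed that such embeddings are flexible enough to be carried through a long iteration forcing $V=\mathrm{HOD}$.

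One gains further flexibility by allowing the domain of $j$ to be smaller than its target. The $\kappa_n$ may then be successor cardinals, and hugeness turns into Chang's conjecture and the generic large cardinal axioms of Foreman [For10]. I will show that in this setting there is an obstruction which needs no supremum at all. It appears after three steps of the critical sequence.

Throughout, a *model* is a transitive model of $\mathrm{ZFC}^-$, formulated with Collection and the well-ordering principle. A model $A$ is *correct in $U$ up to $\rho$* if the following hold:

1. (Inclusion) Every subset of $\rho$ in $A$ belongs to $U$.
2. (Cofinality) Every $\delta\le\rho$ of uncountable cofinality in $A$ has uncountable cofinality in $U$.
3. (Stationarity) For such $\delta$, every set that $A$ regards as a stationary subset of $\delta$ consisting of ordinals of cofinality $\omega$ is stationary in $U$.

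It is enough to check 2 and 3 when $\delta$ is regular in $A$. The relation is transitive. Also, if $A$ is correct in $U$, then it is correct in any submodel of $U$ for which clause 1 holds. The standard example is that $V$ is correct in each of its proper forcing extensions, up to every ordinal.

An elementary embedding $j:N\to N'$ is *correct up to $\rho$* if $j\restriction\rho\in N'$ and $N$ is correct in $N'$ up to $\rho$. Correctness up to $\kappa_n$ is thus a form of $n$-hugeness.

I need the domain to have enough small submodels. Call every model *0-rich*. Call a model *$(n+1)$-rich* if it satisfies the following statement: for each infinite cardinal $\rho$ and each $x\subseteq\rho$, there is an $n$-rich model of size $\rho$ which has $\rho$ and $x$ as elements and is correct up to $\rho$. A model is *rich* if it is $n$-rich for all $n$. Every $H_\theta$ with $\theta$ regular and uncountable is rich, as one sees by induction on $n$, collapsing an elementary substructure of size $\rho$ that includes $\rho\cup\{\rho,x\}$. Since $n$-richness is first order, any model that embeds elementarily into such an $H_\theta$ is rich as well.

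The known extensions of Kunen's theorem to pairs of models work above $\lambda$. The most general is this one, which builds on Woodin's proof by stationary sets.

**Theorem.** (Hamkins, Kirmayer and Perlmutter [HKP12]) *There is no nontrivial elementary embedding between two inner models that are both eventually stationary correct. In particular, there is none from $V$ to a set-forcing extension $V[G]$.*

At finite levels, Foreman [For82] obtained Chang's conjecture for three consecutive cardinals from a 2-huge cardinal. The case of four is listed as open in [ES24]. The closest negative results concern Foreman's axioms of minimal generic hugeness, in which the embedding at $\kappa=\mu^+$ is added by $\operatorname{Col}(\mu,\kappa)$. Woodin showed that two instances of these axioms conflict, and Eskew [Esk20, Esk23] improved this:

**Theorem.** (Eskew) *Two adjacent cardinals cannot both be minimally generically huge.*

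These results play two generic embeddings against each other, and they rely on the forcing being small. The theorem of this paper concerns a single embedding and assumes nothing about how it arose. Write $t_n$ for the order type of the set of cardinals of $N$ in the interval $[\kappa_n,\kappa_{n+1})$.

**Main Theorem.** *Let $j:N\to N'$ be an elementary embedding of rich models, with critical sequence $\kappa_0,\kappa_1,\ldots$*

1. *If $j$ is correct up to $\kappa_2$, then $\kappa_3>(\kappa_2^+)^N$.*
2. *If $j$ is correct up to $\kappa_{n+3}$, then $t_{n+2}\ge t_n+t_{n+1}$.*

**Proof:** The plan is to reflect $j$ to an embedding $\pi\in N$ whose critical point is below $\kappa_0$, and then to apply $j$ to $\pi$. The embedding $j(\pi)$ sends $\kappa_0$ strictly between $\kappa_1$ and $\kappa_2$, and this value will turn out to be a cardinal in the domain of $\pi$.

Notice first that if $j$ is correct up to $\rho$, then every $\kappa_i\le\rho$ is regular in $N$. For $\kappa_0$ this is the usual fact about critical points. If $\kappa_i$ is regular in $N$, then $\kappa_{i+1}$ is regular in $N'$, and so by Inclusion it is regular in $N$.

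The first tool says that correctness gives closure for free. The argument is Solovay's [Sol74].

**Lemma 1.** *Let $k:A\to A'$ be an elementary embedding of models, and let $\rho$ be an uncountable regular cardinal of $A$. Suppose that $U$ is a model with $k\restriction\rho\in U$, that $A$ is correct in $U$ up to $\rho$, and that $A'$ is correct in $U$ up to $k(\rho)$. Then $k\restriction\rho\in A'$, and every subset of $\rho$ in $A$ belongs to $A'$.*

**Proof:** In $A$, partition the ordinals below $\rho$ of cofinality $\omega$ into stationary sets $\langle S_\xi\mid\xi<\rho\rangle$. Let $\langle T_\zeta\mid\zeta<k(\rho)\rangle$ be the image of this sequence under $k$, and let $\sigma=\sup k[\rho]$.

For limit $\beta<\rho$ put $c(\beta)=\sup k[\beta]$. The function $c$ belongs to $U$, and it is increasing, continuous and cofinal in $\sigma$. Since $\rho$ has uncountable cofinality in $U$, so does $\sigma$, and the range of $c$ is club in $\sigma$. Hence $\sigma$ also has uncountable cofinality in $A'$. If $\beta$ has cofinality $\omega$ in $A$, then $c(\beta)=k(\beta)$. I claim that
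$$k[\rho]=\{\zeta<k(\rho)\mid T_\zeta\cap\sigma\text{ is stationary in }\sigma\text{ in the sense of }A'\}.$$

Let $\xi<\rho$, and let $E\in A'$ be club in $\sigma$. Then $E\in U$, and $c^{-1}[E]$ contains a club of $U$. Since $S_\xi$ is stationary in $U$, there is $\beta\in S_\xi$ with $c(\beta)\in E$. So $k(\beta)\in T_{k(\xi)}\cap E$, which gives one inclusion.

Conversely, suppose that $T_\zeta\cap\sigma$ is stationary in $A'$. Then it is stationary in $U$, so it contains some $c(\beta)$. This ordinal has cofinality $\omega$ in $A'$, hence in $U$, and therefore $\beta$ has cofinality $\omega$ in $U$. By the correctness of $A$, it has cofinality $\omega$ in $A$. Thus $\beta\in S_\xi$ for some $\xi$, and $c(\beta)=k(\beta)\in T_{k(\xi)}$. The $T$'s are pairwise disjoint, so $\zeta=k(\xi)$.

The claim defines $k[\rho]$ in $A'$, so its increasing enumeration $k\restriction\rho$ is in $A'$. Finally, each $x\subseteq\rho$ in $A$ is the preimage of $k(x)$ under $k\restriction\rho$. ∎

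Next I describe the reflected embeddings. Let $m\ge1$ and suppose that $j$ is correct up to $\kappa_{m+1}$. Working in $N$, call an elementary embedding $\pi:B\to C$ of set models a *root of level $m$* if:

- $\pi$ has a critical point $\alpha<\kappa_0$, with $\pi(\alpha)=\kappa_0$;
- $\pi(\kappa_i)=\kappa_{i+1}$ for all $i\le m$;
- $B$ is correct up to $\kappa_m$, and $C$ is correct up to $\kappa_{m+1}$.

This is a first-order notion in the parameters $\kappa_0,\ldots,\kappa_{m+1}$. Its image under $j$ is the same notion, interpreted in $N'$ with every index raised by one. I will call an embedding satisfying that version a *shifted root*.

Shifted roots are easy to find. Let $B_0\in N$ be a model of size $\kappa_{m+1}$ in $N$, which contains $\kappa_{m+1}$ and is correct in $N$ up to $\kappa_{m+1}$. Then $B_0$ is coded by a subset of $\kappa_{m+1}$, so $B_0\in N'$. If $e\in N$ is the corresponding enumeration of $B_0$, then $e\in N'$ and $j(e(\xi))=j(e)(j(\xi))$, so $j\restriction B_0\in N'$. By transitivity $B_0$ is correct in $N'$ up to $\kappa_{m+1}$. By elementarity $j(B_0)$ is correct in $N'$ up to $\kappa_{m+2}$. Therefore
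$$j\restriction B_0:B_0\to j(B_0)\ \text{ is a shifted root of level }m.\tag{$*$}$$

If $\pi:B\to C$ is a root of level $m$, say that a model $D\in B$ is *suitable* if $\kappa_m\in D$, and $B$ thinks that $D$ has size $\kappa_m$ and is correct up to $\kappa_m$. For shifted roots, replace $\kappa_m$ by $\kappa_{m+1}$.

Given any $x\subseteq\kappa_{m+1}$ in $N$, we can arrange in $(*)$ that $x$ belongs to a suitable $D$. Use 1-richness once to find a correct $D$ of size $\kappa_{m+1}$ containing $x$, and a second time to find $B_0$ containing a code for $D$. As $D$ is correct in $N$, it is correct in $B_0$.

The heart of the proof is that Lemma 1 can be applied twice.

**Lemma 2.** *Let $\pi:B\to C$ be a root of level $m$, and let $J=j(\pi)$.*

(a) *The embedding $j\restriction B:B\to j(B)$ is correct up to $\kappa_m$.*

(b) *If $D\in B$ is suitable, then $D$ lies in the domain of $J$, and every subset of $\kappa_m$ in $D$ belongs to $J(D)$.*

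**Proof:** The cardinal $\kappa_m$ is regular in $N$, hence in $B$ and in $D$.

For (a), $B$ is correct in $N'$ up to $\kappa_m$ by transitivity, and $j(B)$ is correct in $N'$ up to $j(\kappa_m)$ by elementarity. Apply Lemma 1 to $j\restriction B$, with $U=N'$. We obtain $j\restriction\kappa_m\in j(B)$, and every subset of $\kappa_m$ in $B$ lies in $j(B)$. Since $j(B)\subseteq N'$, it follows that $B$ is correct in $j(B)$ up to $\kappa_m$.

For (b), $D$ is coded in $B$ by a subset of $\kappa_m$, so $D\in j(B)$ by (a). Also by (a) and transitivity, $D$ is correct in $j(B)$ up to $\kappa_m$. Now $J:j(B)\to j(C)$ is elementary. So $J\restriction D:D\to J(D)$ is elementary, and $J(D)$ is correct in $j(C)$ up to $J(\kappa_m)$.

The model $j(C)$ is correct in $N'$ up to
$$j(\pi(\kappa_m))=J(j(\kappa_m))\ge J(\kappa_m).$$
Hence $J(D)$ is correct in $N'$ up to $J(\kappa_m)$. Moreover $D$ is correct in $N'$ up to $\kappa_m$, and $J\in N'$. Lemma 1 therefore applies to $J\restriction D$, again with $U=N'$, and gives the conclusion. ∎

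Two values of $J$ are known for every root:
$$J(\alpha)=j(\pi(\alpha))=\kappa_1,\qquad J(\kappa_1)=j(\pi(\kappa_0))=\kappa_2.$$
So $J$ maps the interval $[\alpha,\kappa_1)$ into $[\kappa_1,\kappa_2)$.

I prove statement 1 first, since it shows the idea most clearly. Suppose toward a contradiction that every ordinal below $\kappa_3$ has size at most $\kappa_2$ in $N$. For each $\xi<\kappa_3$, apply $(*)$ with $m=1$, putting into a suitable $D$ a well-ordering of type $\xi$ on a subset of $\kappa_2$. All the resulting shifted roots extend the same function $j\restriction\kappa_1$. So $N'$ satisfies:

> There is $s:\kappa_1\to\kappa_2$ such that, for every $\xi<\kappa_3$, some shifted root of level 1 extends $s$ and has a suitable model in which $\xi$ has size at most $\kappa_2$.

By elementarity, there is in $N$ a function $s:\kappa_0\to\kappa_1$ with the following property. For every $\xi<\kappa_2$, some root of level 1 extends $s$ and has a suitable model in which $\xi$ has size at most $\kappa_1$.

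Since $s$ is the restriction of a root, it is increasing and $s(\alpha)=\kappa_0$ for some $\alpha<\kappa_0$. Thus $j(s):\kappa_1\to\kappa_2$ is increasing and $j(s)(\alpha)=\kappa_1$. The ordinal
$$\gamma=j(s)(\kappa_0)$$
therefore satisfies $\kappa_1<\gamma<\kappa_2$. It depends only on $s$, so we may now choose a root $\pi\supseteq s$ and a suitable $D$ for $\xi=\gamma$.

Let $J=j(\pi)$. Then $J$ extends $j(s)$, so $J(\kappa_0)=\gamma$. As $\kappa_0$ is a cardinal in $D$, the ordinal $\gamma$ is a cardinal in $J(D)$. But $D$ contains a well-ordering of $\kappa_1$ of type $\gamma$, and by Lemma 2(b) so does $J(D)$. This contradiction proves statement 1.

I prove statement 2 by induction on $n$, simultaneously for all embeddings whose domain is $(n+1)$-rich. Note that $t_n+t_{n+1}$ is the order type of the cardinals of $N$ in $[\kappa_n,\kappa_{n+2})$.

Suppose that $n=0$. Let $x\subseteq\kappa_3$ code, for every $\xi<\kappa_3$, a well-ordering of $|\xi|^N$ of type $\xi$. Apply $(*)$ with $m=2$ and with $x$ in a suitable model. That model and $B_0$ both have the same cardinals below $\kappa_3$ as $N$. Hence $j(B_0)$ has the same cardinals below $\kappa_4$ as $N'$. By elementarity, there are in $N$ a root $\pi:B\to C$ of level 2 and a suitable $D\in B$ such that:

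- $D$ and $B$ have the same cardinals below $\kappa_2$;
- $C$ and $N$ have the same cardinals below $\kappa_3$.

Let $J=j(\pi)$, and let $\nu\in[\alpha,\kappa_1)$ be a cardinal of $B$. Then $\nu$ is a cardinal of $D$, so $J(\nu)\in[\kappa_1,\kappa_2)$ is a cardinal of $J(D)$. By Lemma 2(b) it is a cardinal of $D$, and so of $B$.

Thus $J$ is an order-preserving map from the cardinals of $B$ in $[\alpha,\kappa_1)$ into those in $[\kappa_1,\kappa_2)$. The resulting inequality of order types is true in $B$. Applying $\pi$, we see that in $C$ the cardinals in $[\kappa_0,\kappa_2)$ have order type at most that of the cardinals in $[\kappa_2,\kappa_3)$. This says that $t_0+t_1\le t_2$.

For the inductive step, suppose that $N$ is $(n+2)$-rich and that $j$ is correct up to $\kappa_{n+4}$. Apply $(*)$ with $m=n+3$ to an $(n+1)$-rich $B_0$ which has the same cardinals below $\kappa_{n+4}$ as $N$. By elementarity, there is in $N$ a root $\pi:B\to C$ of level $n+3$ such that $B$ is $(n+1)$-rich and $C$ has the same cardinals below $\kappa_{n+4}$ as $N$.

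The embedding $j\restriction B$ has critical sequence beginning $\kappa_0,\ldots,\kappa_{n+3}$, and by Lemma 2(a) it is correct up to $\kappa_{n+3}$. By the induction hypothesis, the cardinals of $B$ in $[\kappa_n,\kappa_{n+2})$ have order type at most that of its cardinals in $[\kappa_{n+2},\kappa_{n+3})$. Applying $\pi$ raises each index by one, and gives $t_{n+1}+t_{n+2}\le t_{n+3}$. ∎

Reflecting an embedding to a root is a device of Martin and Laver from the theory of rank-into-rank embeddings. In that theory our $J$ corresponds to $(jj)j$. The ordinal $\gamma$ corresponds to the first critical point of the algebra generated by $j$ that is not on the critical sequence [Lav95, Dou93]. What the proof shows is that this critical point leaves a trace in the cardinals of $N$, even though $j$ is not available in $N$ and there is no such algebra.

The first application is to generic large cardinals. It needs no chain condition and no bound on the size of the forcing.

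**Corollary.** *Suppose that $G$ is generic for a proper forcing, and that in $V[G]$ there is an elementary $j:V\to M$ with $M$ closed under $\kappa_2$-sequences. Then $\kappa_3>(\kappa_2^+)^V$. In particular, if $\kappa_2=\kappa_1^+$, then the forcing collapses $\kappa_2^+$.*

**Proof:** Let $N=H_\theta^V$ for a large regular $\theta$, and let $N'=j(N)$. By closure, $N'$ contains $j\restriction\kappa_2$ and every subset of $\kappa_2$ in $V$. Since the forcing is proper, $N$ is correct in $V[G]$, and hence in $N'$, up to $\kappa_2$. So statement 1 applies.

If $\kappa_2=\kappa_1^+$, then $\kappa_3$ is the successor of $\kappa_2$ in $M$. By closure it is also the successor of $\kappa_2$ in $V[G]$, so $(\kappa_2^+)^V$ has been collapsed. ∎

The Main Theorem applies equally to the inverse of a transitive collapse, and then no forcing is involved. In the next statement, no set counts as stationary in an ordinal of countable cofinality.

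**Corollary.** *Let $1\le m<\omega$, and let $\theta>\omega_{m+4}$ be regular. Suppose that $X\prec H_\theta$ is a witness for Chang's conjecture for quadruples, meaning that $\omega_m\subseteq X$ and $|X\cap\omega_{m+i}|=\omega_{m+i-1}$ for $i=1,2,3,4$. Then for some $i\in\{1,2,3\}$ there is a stationary set $S\in X$ of ordinals of cofinality $\omega$ below $\omega_{m+i}$ such that $S\cap X$ is not stationary in $\sup(X\cap\omega_{m+i})$.*

**Proof:** Let $j:N\to H_\theta$ be the inverse of the collapse of $X$. Its critical point is $\kappa_0=X\cap\omega_{m+1}$.

For $i=2,3,4$, each $\xi\in X\cap\omega_{m+i}$ satisfies $|X\cap\xi|\le|X\cap\omega_{m+i-1}|<\omega_{m+i-1}$. So $X\cap\omega_{m+i}$ has order type exactly $\omega_{m+i-1}$. It follows that $\kappa_i=\omega_{m+i}$ for $i=1,2,3$, and that $(\kappa_2^+)^N=\omega_{m+3}=\kappa_3$.

Suppose that there is no $S$ as in the statement. By the Main Theorem, we reach a contradiction if we show that $N$ is correct in $H_\theta$ up to $\kappa_2$. Subsets of $\omega_m$ are not moved by $j$, so the only regular cardinals of $N$ to consider are $\delta=\kappa_0,\kappa_1,\kappa_2$.

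Fix such a $\delta$. Let $\bar S\subseteq\delta$ be stationary in $N$ and consist of ordinals of cofinality $\omega$ there. By assumption $j[\bar S]=j(\bar S)\cap X$ is stationary in $\sup j[\delta]$. In particular $\delta$ has uncountable cofinality.

If $E$ is a club of limit ordinals in $\delta$, then $\{\sup j[\beta]\mid\beta\in E\}$ is club in $\sup j[\delta]$. So $j(\beta')=\sup j[\beta]$ for some $\beta'\in\bar S$ and $\beta\in E$. As $j$ is increasing, this forces $\beta'=\beta$. Hence $\bar S$ meets $E$, as required. ∎

I close by returning to the Wholeness Axioms. Their natural models have the form $\langle V_\lambda,\in,j\rangle$. The generic analogue is an embedding from $H_\lambda$ to $H_\lambda^{V[G]}$ whose critical sequence is cofinal in $\lambda$. One might hope to have such an embedding at $\lambda=\aleph_\omega$, added by a forcing like $\operatorname{Col}(\omega_1,\omega_2)$. The second part of the Main Theorem rules this out.

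**Theorem.** *Let $\lambda$ be a limit cardinal, and let $G$ be generic for a proper forcing that collapses only boundedly many cardinals below $\lambda$, such as one of size less than $\lambda$. If $V[G]$ contains an elementary embedding $j:H_\lambda^V\to H_\lambda^{V[G]}$ whose critical sequence is cofinal in $\lambda$, then $\lambda=\aleph_\lambda$.*

**Proof:** Each $\kappa_n$ is a cardinal of $V$. For each $n$, the embedding $j$ restricts to an elementary embedding of $H_{\kappa_{n+3}^+}^V$ into the corresponding structure of $V[G]$. By properness, this restriction is correct up to $\kappa_{n+3}$. So $t_{n+2}\ge t_n+t_{n+1}$ for all $n$, where $t_n$ is computed in $V$.

Fix $m$ such that $V$ and $V[G]$ have the same cardinals in $[\kappa_m,\lambda)$. By elementarity, $j(t_n)=t_{n+1}$ for all $n\ge m$. If $t_m<\kappa_0$, then $t_m=t_{m+1}=t_{m+2}$. This contradicts the inequality, since $t_{m+1}\ge1$. So $t_m\ge\kappa_0$, and applying $j$ repeatedly gives $t_{m+i}\ge\kappa_i$ for every $i$. The cardinals below $\lambda$ therefore have order type $\lambda$. ∎

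These results do not decide Chang's conjecture for quadruples, or whether $\aleph_\omega$ can be Jónsson. They also say nothing when the critical point is $\omega_1$, since correctness then fails automatically. I do not know whether the last theorem remains true for proper forcing that collapses unboundedly many cardinals below $\lambda$.
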